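\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Whitney towers and gropes without caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneiderman proved that curves in the boundary of a 4--manifold bound a Whitney tower of order $n-1$ exactly when they bound disjoint gropes of class $n$ with null-homotopic tips. We extend this correspondence to gropes with arbitrary tips. We also prove an embedded form of Stallings' theorem, which shows that the existence of such gropes depends only on the homology cobordism class of the 4--manifold. The correspondence is then extended from class to any family of trees. For gropes modelled on the $c$th lower central subgroup of the $k$th derived subgroup, $c\geq3$, we determine exactly which Whitney tower trees can be converted. A single curve needs less: in particular, a knot bounding a Whitney tower of height $3.5$ bounds a grope of the same height.
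\end{abstract}

\maketitle

\section{Introduction}

Gropes and Whitney towers are two ways of approximating an embedded disk in a 4--manifold. A \emph{grope} is made of surface \emph{stages}, each attached along a basis curve of an earlier one. The basis curves left free are its \emph{tips}. Maps of gropes of \emph{class} $n$ describe the $n$th term of the lower central series. A \emph{Whitney tower} starts from immersed disks, pairs their intersections by Whitney disks, pairs the new intersections, and so on. Its \emph{order} records how far this has been carried.

Schneiderman \cite[Theorem 1]{S} proved that curves in $\partial X$ bound disks admitting a Whitney tower of order $n-1$ if and only if they bound disjoint embedded class $n$ gropes \emph{whose tips are null-homotopic in $X$}. The last condition cannot simply be erased. The boundary of a punctured torus $F$ bounds a class 2 grope in $F\times D^2$, but it bounds no disk there. Our main result covers gropes with essential tips as well.

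Fix finitely many disjoint framed circles in the interior of $X$, and let $N\subset\pi_1X$ be their normal closure. Let $X^*$ be the result of surgery on these circles, and let $O\subset X^*$ be the union of the belt 2--spheres. Thus $\pi_1X^*=\pi_1X/N$. The circles can always be chosen so that $N=\pi_1X$.

\begin{thm}\label{main}
Let $\gamma_i$ be disjoint embedded circles in $\partial X$, and let $n\geq2$. The following are equivalent:
\begin{enumerate}
\item The $\gamma_i$ bound disjoint embedded class $n$ gropes in $X$ with tips in $N$.
\item The $\gamma_i$ bound immersed disks in $X^*$ which, together with the embedded spheres $O$, admit a Whitney tower of order $n-1$.
\end{enumerate}
If $N=\pi_1X$, so that the tips are unrestricted, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item The $\gamma_i$ bound disjoint embedded class $n$ gropes in some 4--manifold $X'$ that is joined to $X$ by a cobordism $V$, rel boundary, with $H_1(V,X)=H_2(V,X)=0$.
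\end{enumerate}
\end{thm}

With no circles this is Schneiderman's theorem. The condition on $V$ is the hypothesis of Stallings' theorem \cite{St}, which gives the implication from (iii) to (i) for \emph{maps} of gropes. Theorem~\ref{main} says that the implication remains true for disjoint embeddings. In particular, bounding disjoint embedded class $n$ gropes is invariant under homology cobordism of $X$, whatever its fundamental group.

\begin{cor}\label{ball}
For $n\geq2$, a link in $S^3$ bounds disjoint embedded class $n$ gropes in some integral homology 4--ball if and only if it bounds a Whitney tower of order $n-1$ in $B^4$.
\end{cor}

So the filtration of \cite{CST1} is unchanged when homology balls are allowed. Whitney towers in rational homology balls were studied by Cha \cite{Cha}, and towers for links in homology spheres by Davis \cite{Da}. The effect of Schneiderman's conversions on exteriors was analyzed by Cha and Kim \cite{CK}.

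\subsection*{Gropes of arbitrary shape}
Each branch of a grope determines a rooted unitrivalent tree, and each unpaired intersection of a Whitney tower determines an unrooted one. A grope has \emph{shape} $\cS$ if the trees of its branches all belong to $\cS$. Gropes of a prescribed shape were studied by Conant and Teichner \cite{CT}. A tree \emph{contains} the trees spanned by subsets of its leaves. For rooted trees the subset must include the root.

For general shapes the spheres $O$ have to take part in the tower in a controlled way. This is the notion of a tower \emph{relative to} $O$ (Definition~\ref{relative}), which imposes no condition when $O$ is empty.

\begin{thm}\label{shape}
Let $\cS$ be any set of rooted trees, each having a trivalent vertex. The following are equivalent:
\begin{enumerate}
\item The $\gamma_i$ bound disjoint embedded gropes of shape $\cS$ in $X$ with tips in $N$.
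\item The $\gamma_i$ bound disks in a Whitney tower in $X^*$ relative to $O$ such that each of its trees, rooted at a suitable leaf lying on one of these disks, contains a member of $\cS$.
\end{enumerate}
\end{thm}

When $O$ is empty, this follows from the tree-preserving conversions of \cite[Theorems 5 and 6]{S} together with Lemma~\ref{prune} below.

\subsection*{Between class and height}
Let $Y^k$ be the complete binary rooted tree with $2^k$ non-root leaves. It is the tree of a symmetric grope of height $k$. For $c\geq2$, a rooted tree has \emph{type} $(c,k)$ if it is obtained from a rooted tree with $c$ non-root leaves by putting a copy of $Y^k$ in place of each of them. Gropes of this shape describe the $c$th lower central subgroup of the $k$th derived subgroup. Type $(c,0)$ is class $c$, type $(2,k)$ is height $k+1$, and type $(3,k)$ is height $k+1.5$.

For the types listed in the next theorem, the condition on trees in Theorem~\ref{shape} is the best possible. A \emph{limb} of a tree is one of the two rooted trees obtained by cutting an edge. Its \emph{rank} is the largest $k$ for which it contains $Y^k$. Let $L(t)$ be the iterated Bing double of the Hopf link determined by a tree $t$. Its components correspond to the leaves of $t$.

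\begin{thm}\label{sharp}
Suppose that $c\geq3$ and $k\geq0$, or that $c=2$ and $0\leq k\leq2$. For a tree $t$ with a trivalent vertex, the following are equivalent:
\begin{enumerate}
\item The tree $t$ has $c$ disjoint limbs of rank at least $k$, and a leaf lying in none of them.
\item In every 4--manifold, curves bounding a Whitney tower whose trees are all copies of $t$ bound disjoint embedded gropes of type $(c,k)$.
\item The link $L(t)$ bounds disjoint embedded gropes of type $(c,k)$ in $B^4$.
\end{enumerate}
\end{thm}

The length of a nonzero Milnor invariant already obstructs (iii) when $t$ has too few leaves \cite{KT}. Otto \cite{Ot} used this to separate the grope and solvable filtrations of links. Theorem~\ref{sharp} also decides the question for arbitrarily large trees, where length gives no information. For $c=2$ and $k\geq3$ our proof produces the two limbs but not the extra leaf, and we leave that case open.

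\subsection*{Knots}
For one curve and small $k$, the extra leaf can be created.

\begin{thm}\label{knot}
Let $\gamma$ be a knot in the boundary of a simply connected 4--manifold, let $c\geq2$, and let $k\in\{1,2\}$. Then $\gamma$ bounds an embedded grope of type $(c,k)$ if and only if it bounds a Whitney tower each of whose trees has $c$ disjoint limbs of rank at least $k$.
\end{thm}

Cochran, Orr and Teichner \cite{COT} filtered knot concordance both by the height of gropes and by the height of Whitney towers. A grope yields a tower of the same height \cite[Corollary 2]{S}, and the converse is raised in \cite{S}. At height 2 both conditions amount to the vanishing of the Arf invariant (see \cite{COT,S2}). Theorem~\ref{knot} gives the converse up to height $3.5$, the level at which the Casson--Gordon invariants vanish.

\begin{cor}\label{height}
For $h\in\{2,\,2.5,\,3,\,3.5\}$, a knot in $S^3$ bounds a Whitney tower of height $h$ in $B^4$ if and only if it bounds an embedded grope of height $h$ in $B^4$.
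\end{cor}

We make no such claim for $h\geq4$.

\subsection*{Outline}
Sections~\ref{gropes} and \ref{towers} describe the local constructions for gropes and Whitney towers. Section~\ref{duals} carries gropes across a cobordism. Theorem~\ref{main} is proved in Section~\ref{mainproof}, together with Corollary~\ref{ball} and Theorem~\ref{shape}. Section~\ref{sharpproof} proves Theorem~\ref{sharp}. Section~\ref{knotproof} proves Theorem~\ref{knot} and Corollary~\ref{height}.

\subsection*{Conventions}
Manifolds are smooth, compact and oriented, and those of dimension 4 or 5 are connected. Gropes and Whitney disks are framed. From now on gropes are disjointly embedded. The lower central series of a group $\pi$ is $\pi=\Gamma_1\pi\supset\Gamma_2\pi\supset\cdots$, and its derived series is $\pi=\pi^{(0)}\supset\pi^{(1)}\supset\cdots$.

\section{Gropes}\label{gropes}

This section fixes notation and gives two ways of changing the shape of a grope. Neither requires caps.

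\subsection{Trees}
Trees are finite and unitrivalent. For a set $C$ of at least two leaves of $t$, we write $t|C$ for the subtree they span, with bivalent vertices erased. A \emph{cherry} is a pair of leaves adjacent to the same vertex. Limbs are \emph{disjoint} if they share no leaf.

The product $R*R'$ of rooted trees joins their roots to a new root edge. The tree $Y^0$ is a single edge, and $Y^{k+1}=Y^k*Y^k$. If $R$ and $R'$ have different ranks, then $R*R'$ has the larger rank. If both have rank $k$, it has rank $k+1$. Thus rank is the Horton--Strahler number, counted from zero. For a group $\pi$ put
\[
Y^0(\pi)=\pi,\qquad (R*R')(\pi)=[R(\pi),R'(\pi)].
\]

\subsection{Branches and framings}
Every stage of a grope is a connected surface with one boundary circle and a symplectic basis of curves. A \emph{branch} is specified by choosing a dual pair of curves in the bottom stage, then a dual pair in each stage attached to these curves, and so on. Its tree has a trivalent vertex for each chosen pair and a non-root leaf for each tip. A grope has class $n$ if every branch has at least $n$ tips. Surplus stages can always be deleted. A disk is allowed in place of a grope of any shape, since a small standard grope can be added to it inside a ball.

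A grope is \emph{framed} if, for each higher stage, the normal field of its attaching curve within the lower stage extends to a nowhere zero normal field on the higher stage. A neighborhood of the grope is then $H\times[-1,1]$, where $H$ is a regular neighborhood of a standard model in $\mathbb{R}^3$ \cite{FQ}. Translation in the last coordinate gives disjoint parallel copies.

A grope is \emph{dyadic} if its higher stages have genus one. We then divide its bottom stage into a planar \emph{$0$th stage} and one genus one piece for each branch.

\subsection{Splitting}\label{splitting}
Let $g$ be a union of gropes with null-homotopic tips, disjoint from an embedded surface $O$. Cap the tips by framed immersed disks, push intersections down as in \cite[2.5]{FQ}, and apply Krushkal's splitting \cite{Kr}, as in \cite[Section 5]{S}. The result is a union of dyadic gropes with the same boundary and no new branch trees. Its caps are disjointly embedded. The interior of each cap meets the gropes and $O$ in exactly one point, which lies on a $0$th stage or on $O$. These operations do not move $O$, and they keep the gropes disjoint from it.

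\subsection{Linking tori}\label{tori}
Let $\alpha,\beta$ be a dual pair on a stage $S$. Let $T_\alpha$ be the normal circle bundle of $S$ over a parallel copy of $\beta$ in $S$. If $\alpha$ is a tip, then $T_\alpha$ lies in the boundary of the grope exterior and meets a push-off of $\alpha$ once. Otherwise $T_\alpha$ meets the stage attached to $\alpha$ once. A meridian of that stage is therefore a commutator of a meridian of $S$ and a push-off of $\beta$.

For gropes in $B^4$, Alexander duality shows that the first homology of the exterior is free on the meridians of the bottom stages. Its second homology is generated by the $T_\alpha$ with $\alpha$ a tip \cite{KT}.

\subsection{Changing shape}
The first lemma is an embedded form of the identity $[a,b]=(aba^{-1})b^{-1}$. The same use of parallel copies is familiar from transverse gropes \cite{FQ}.

\begin{lem}\label{prune}
Let $g$ be a dyadic grope with a single branch, whose tree $R$ contains the rooted tree $T$. Then any neighborhood of $g$ contains a grope of shape $\{T\}$ with the same framed boundary.
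\end{lem}

\begin{proof}
If $T=Y^0$, the required grope is the boundary circle. Otherwise write $R=R_1*R_2$ and induct on the size of $R$. If the copy of $T$ has leaves in both factors, apply the inductive hypothesis to the two subgropes.

Suppose instead that $R_2$ contains $T$. Delete the first subgrope, and cut the bottom stage along the attaching curve of the second subgrope $g_2$. In $H\times[-1,1]$, bend the two new boundary circles to the levels $\pm\epsilon$ and attach $g_2\times\{\pm\epsilon\}$. The result is embedded, and the last coordinate direction still frames it. It has two branches with tree $R_2$, and the inductive hypothesis applies to each.
\end{proof}

A \emph{half-grope} is a grope whose trees have the form $Y^0*(Y^0*(\cdots*Y^0))$.

\begin{lem}\label{half}
Any neighborhood of a class $n$ grope contains a class $n$ half-grope with the same boundary.
\end{lem}

\begin{proof}
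We use the half-grope theorem of Conant and Teichner \cite{CT}: if two knot types in a 3--manifold cobound an embedded grope of class $n$, then they cobound an embedded half-grope of class $n$. No caps are assumed in that theorem.

Slide the boundary of the given grope within $\partial(H\times[-1,1])$ to a knot $K\subset H\times\{-1\}$. Puncturing the model grope shows that $K$ and an unknot cobound a class $n$ grope in $H$. Their knot types therefore cobound a half-grope. Place it in $H\times\{0\}$. Join its first boundary circle to $K$ by the trace of an isotopy in $H\times[-1,0]$, and cap its second boundary circle by a disk in $H\times[0,1]$.
\end{proof}

Since $\pi_1H$ is generated by the old tips, both lemmas preserve the condition that tips lie in a given normal subgroup.

\section{Whitney towers}\label{towers}

We follow \cite[Section 3]{S}. The purpose of this section is to isolate the singularities of a tower in standard balls, while keeping track of $O$.

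\subsection{Split towers}
The immersed surfaces at the bottom of a tower have the rooted tree $Y^0$. A Whitney disk pairing intersections between surfaces with trees $R$ and $R'$ has the tree $R*R'$. An unpaired intersection between such surfaces has the unrooted tree obtained by fusing the two root edges. In a tower of order $n-1$, each such tree has at least $n+1$ leaves.

By \cite[Lemma 3.5]{S}, finger moves put the unpaired intersections into disjoint \emph{split subtowers} without changing their trees. A split subtower has one embedded disk of the bottom surfaces, called a \emph{sheet}, for each leaf. It has one embedded Whitney disk for each trivalent vertex. The interior of each of these disks contains either a single Whitney arc or the unpaired point. Any remaining Whitney disks can be eliminated by Whitney moves. We call the resulting tower \emph{split}.

We use two standard descriptions of $L(t)$.

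\begin{lem}\label{models}
Let $t$ be a tree with a trivalent vertex.
\begin{enumerate}
\item A thickening of a split subtower with tree $t$ is a 4--ball, and the boundaries of the sheets form $L(t)$. The link $L(t)$ bounds such a subtower with the unpaired point on any chosen edge of $t$.
\item A thickening of an embedded capped dyadic branch with tree $t$ is a 4--ball. The boundary of the branch and the boundaries of the normal disks to its caps form $L(t)$, with the boundary of the branch corresponding to the root. The normal disks form a boundary-parallel system.
\end{enumerate}
\end{lem}

For (i) see \cite[Lemma 4.1]{CST2} and \cite[Lemma 3.6]{S}. Part (ii) is the usual Kirby diagram of a grope \cite{FT}, in which the normal disks give the dotted circles. In particular, every proper sublink of $L(t)$ is an unlink. We also use the fact that an unlink bounds only one boundary-parallel system of disks in $B^4$, up to isotopy rel boundary \cite{Li}.

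\subsection{Towers relative to a surface}

\begin{defi}\label{relative}
Consider a split tower on immersed disks $D_i$ and immersed spheres $O'$, in which every split subtower has a sheet in some $D_i$. In each thickened subtower, replace the sheets of $O'$ by boundary-parallel disks. The resulting embedded surface is the \emph{resolution} of $O'$. The tower is \emph{relative to} $O$ if the resolution is isotopic to $O$. An unsplit tower is relative to $O$ if some splitting of it is.
\end{defi}

\begin{lem}\label{standard}
In a thickened split subtower of positive order, any collection of pairwise disjoint sheets is boundary-parallel.
\end{lem}

\begin{proof}
Let $Q$ be the union of these sheets. Collapse every other sheet onto the Whitney arc or unpaired point that it contains. Now treat the Whitney disks from the bottom up. Since the sheets of $Q$ are disjoint, each Whitney disk has a boundary arc on a surface that has already been collapsed to a graph. It can therefore be collapsed in turn to a graph containing its interior arc or point.

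What remains is the union of $Q$ and a graph, and it is contractible. Its regular neighborhood is a boundary connected sum of the normal disk bundles of the components of $Q$. In this ball $Q$ is boundary-parallel.
\end{proof}

\section{Dual gropes}\label{duals}

A grope passes through a surgery on a circle by general position. To pass through a surgery on a 2--sphere, it must first be moved off that sphere. The next lemma does this using algebraic duals.

A \emph{closed grope} is a grope whose boundary has been filled by an embedded disk, so that the closed bottom stage has trivial normal bundle. It too has disjoint parallel copies. A framed embedded sphere counts as a closed grope of every class.

\begin{lem}\label{off}
Let $A=\bigcup A_j$ be a union of disjoint embedded spheres in the interior of a 4--manifold. Let $B_j$ be disjoint closed gropes of class $n$ whose higher stages miss $A$ and whose bottom stages satisfy $A_i\cdot B_j=\delta_{ij}\in\Z$. If the $\gamma_i$ bound class $n$ gropes missing the $B_j$, then they bound class $n$ gropes missing $A$.
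\end{lem}

\begin{proof}
Make the given gropes and the $B_j$ transverse to $A$, with all intersections away from the basis curves. We modify the given gropes in $n-1$ rounds.

Suppose that at the start of a round a stage $S$ meets $A_j$ at a point $p$. Take an unused parallel copy $B'$ of $B_j$, oriented so that $A_j\cdot B'$ is opposite to the sign of $p$. The points of $\{p\}\cup(A\cap B')$ can be divided into pairs of opposite sign, each pair lying on one component of $A$. Join each pair by an arc in $A$. Remove small disks of $S\cup B'$ around these points, and add the normal circle bundles of $A$ over the arcs.

One of these tubes joins $S$ to $B'$. Each of the others adds a dual pair of curves, one of which is a meridian of $A$. Choose the other curve to miss the remaining basis curves, and leave it as a tip. Except in the last round, attach the normal disk of $A$ to the meridian as a new stage. Do this for every $p$. The only intersections with $A$ are now the centers of the new disks, and these are treated in the next round. After the last round no intersections remain.

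We check that the construction can be made embedded. The number of copies of the $B_j$ needed depends only on the numbers of intersection points, so fix all the copies at the outset. Choose a tubular neighborhood of $A$ that meets them, and the original gropes, in fibers. In each round use disjoint arcs whose interiors avoid the centers of these fibers and of all disks added earlier. Use a smaller tube radius in each successive round. Then no unwanted intersections occur.

The gropes remain framed. Tubing to $B'$ does not change the relative Euler number of $S$, and the new normal disks are framed by parallel fibers.

Finally, a dual pair inherited from some $B_j$ carries branches with at least $n$ tips. By downward induction on $i$, a pair created by a tube in round $i$ carries branches with at least $n-i+1$ tips. So every pair added to an original stage carries branches with at least $n$ tips, and the new gropes have class $n$.
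\end{proof}

Some of the spheres in a cobordism have no algebraic duals. In the next proof we create duals for them by extra surgeries, chosen so that they also cancel the 1--handles.

\begin{prop}\label{stallings}
Let $V$ be a cobordism rel boundary from $X$ to $X'$ with $H_1(V,X)=H_2(V,X)=0$. If the $\gamma_i$ bound class $n$ gropes in $X'$, then they do so in $X$.
\end{prop}

\begin{proof}
Build $V$ on $X$ from handles of index $1,2,3,4$, with integral chain complex $C_*$. By hypothesis, $C_3\to C_2\to C_1\to0$ is exact. After handle slides, the 2--handles therefore fall into two families. The first family maps to the basis of $C_1$ given by the 1--handles. The second is a basis of the kernel, and each of its members is the algebraic boundary of a 3--handle.

By general position, the gropes in $X'$ descend to the level between the 2-- and 3--handles. There they miss the attaching spheres of the 3--handles. These include framed algebraic duals to the belt spheres of the second family. By Lemma~\ref{off}, the gropes can be moved off those belt spheres. We obtain class $n$ gropes $g$ in the level $X_2$ lying just above the first family.

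Let $X_1$ be the level above the 1--handles. Its fundamental group is
\[
\Pi=\pi_1X*\langle b_1,\dots,b_e\rangle .
\]
The manifold $X_2$ is obtained from $X_1$ by surgery on circles $r_1,\dots,r_e$, and $b_l$ has exponent sum $\delta_{jl}$ in $r_j$. Let $A=\bigcup A_j\subset X_2$ be the belt spheres. Then $\pi_1(X_2\setminus A)=\Pi$, and $r_j$ is a meridian of $A_j$. Let $R\subset\Pi$ be the normal closure of the $r_j$.

The map $\pi_1X\to\Pi/(R\,\Gamma_n\Pi)$ is onto, because it is onto on abelianizations and its target is nilpotent. Hence there are $u_j\in\pi_1X$ with
\[
b_ju_j=\rho_jw_j,\qquad \rho_j\in R,\quad w_j\in\Gamma_n\Pi .
\]
Write $\rho_j$ as a product of conjugates of the $r_l^{\pm1}$. Comparing exponent sums of the $b_l$ shows that $r_l$ occurs algebraically $\delta_{jl}$ times. Write $w_j$ as a product of $n$-fold commutators and their inverses.

We realize these expressions in the interior of $X_2$. For each factor of $\rho_j$, take a small normal disk to the corresponding sphere $A_l$. For each factor of $w_j$, take a model class $n$ grope in a thin neighborhood of an embedded graph whose loops represent the entries of the commutator. Join these pieces by thin bands along arcs representing the conjugating elements. By general position the graphs and arcs miss $g\cup A$. This gives disjoint class $n$ gropes $E_j$ that miss $g$ and meet $A$ only in their bottom stages. They satisfy $A_l\cdot E_j=\delta_{jl}$, and $r_j'=\partial E_j$ represents $b_ju_j$ in $\Pi$.

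Perform surgery on the circles $r_j'$, framed by the inward direction of $E_j$ and the normal framing of $E_j$. Each $E_j$ becomes a closed grope. By Lemma~\ref{off}, the $\gamma_i$ bound class $n$ gropes that miss $A$ in the surgered manifold. Undoing the surgeries on the $r_j$ places these gropes in the manifold obtained from $X_1$ by surgery on the $r_j'$ alone.

Homotopic links of circles in a 4--manifold are isotopic. We may thus assume that $r_j'$ runs once over the $j$th 1--handle and over no other. For any framings, 2--handles attached along the $r_j'$ cancel the 1--handles. So the last manifold is diffeomorphic to $X$ rel boundary.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

We first prove Theorem~\ref{shape}, by exchanging the two fillings of $L(t)$ in Lemma~\ref{models}. We identify $X^*\setminus O$ with the complement of the surgery circles in $X$. A loop in this complement lies in $N$ exactly when it is null-homotopic in $X^*$.

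\begin{proof}[Proof of Theorem~\ref{shape}]
Suppose that (i) holds. By general position the gropes lie in $X^*\setminus O$, and their tips are null-homotopic in $X^*$. Apply \ref{splitting}. The capped branches now have disjoint ball neighborhoods as in Lemma~\ref{models}(ii), each meeting $O$ in boundary-parallel disks. Replace the contents of each ball by a split subtower with the same tree. The $0$th stages become immersed disks, and $O$ becomes an immersed surface whose resolution is $O$. The roots of the branches become leaves on the disks. This proves (ii).

Suppose that (ii) holds, with the tower split. Fill each thickened subtower as in Lemma~\ref{models}(ii), using the given leaf as the root. The disks become dyadic gropes whose tips are null-homotopic in $X^*$. The spheres become their resolution, which is disjoint from the gropes. After an ambient isotopy the resolution is $O$, so the gropes lie in $X$ and have tips in $N$. Apply Lemma~\ref{prune} to each branch.
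\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that (ii) holds. Since $O$ is embedded, every Whitney disk has a boundary arc on a surface other than $O$. The finger moves and Whitney moves that split the tower can be applied to that surface, leaving $O$ fixed. Every split subtower has a Whitney disk pairing two sheets, so it has a sheet on one of the disks bounded by the $\gamma_i$. By Lemma~\ref{standard}, the tower is relative to $O$. Its trees have at least $n+1$ leaves, so Theorem~\ref{shape} gives (i).

Suppose that (i) holds. By Lemma~\ref{half}, we may assume that the gropes are half-gropes. Convert them as in the preceding proof, putting each unpaired point on a leaf edge as far as possible from the root. Then the only intersections between sheets of a subtower involve its root sheet. The immersed spheres $O'$ are therefore embedded. By Lemma~\ref{standard} they are isotopic to their resolution $O$, and an ambient isotopy gives (ii).

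Finally let $N=\pi_1X$. Then (i) implies (iii) with $V=X\times[0,1]$, and the converse is Proposition~\ref{stallings}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ball}]
If $X'$ is a homology ball with boundary $S^3$, then $B^4\cup-X'$ is a homology 4--sphere. Every smooth homology 4--sphere bounds a contractible 5--manifold \cite{Ke}. Take this manifold as $V$ in Theorem~\ref{main}, with $X=B^4$ and no surgery circles.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{sharpproof}

Fix $c$ and $k$, and call a tree \emph{good} if it satisfies condition (i) of Theorem~\ref{sharp}. Equivalently, it contains a tree of type $(c,k)$ with the root regarded as an ordinary leaf. Any tree containing a good tree is good.

Condition (i) implies (ii) by Theorem~\ref{shape}, and (ii) implies (iii) by Lemma~\ref{models}(i). For the remaining implication, we show that (iii) makes $t$ a linear combination of good trees. When $t$ is not good, we then construct a linear functional that rules this out.

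\subsection{A linear obstruction}
Let $\cT(I)$ be the rational vector space spanned by vertex-oriented trees with leaf set $I$, modulo the antisymmetry and IHX relations. Choosing a root identifies $\cT(I)$ with the multilinear part of the free Lie algebra on the other leaves. Expanding brackets embeds $\cT(I)$ in the vector space with basis the cyclic orderings of $I$. A tree is sent to the signed sum of its planar embeddings. In particular, every tree is nonzero in $\cT(I)$.

The next argument adapts the method of Stallings and Dwyer \cite{St,Dw}, applied to gropes in \cite{KT}.

\begin{prop}\label{linear}
If $L(t)$ bounds gropes of type $(c,k)$ in $B^4$, then $t$ is a linear combination of good trees in $\cT(I)$, where $I$ is its leaf set.
\end{prop}

\begin{proof}
Write $I=\{0,\dots,m\}$, and let $K_i$ be the corresponding components of $L(t)$. Let $\mathfrak f$ be the free nilpotent rational Lie algebra of class $m$ on $x_1,\dots,x_m$. Let $J$ be the span of the Lie monomials whose trees are good, with the root counted as a leaf. This is a multigraded ideal. Let $P=\exp(\mathfrak f/J)$ be the nilpotent group given by the Baker--Campbell--Hausdorff formula. For ideals $\mathfrak a$ and $\mathfrak b$ we have $[\exp\mathfrak a,\exp\mathfrak b]\subset\exp[\mathfrak a,\mathfrak b]$. Hence $R(P)=1$ for every rooted tree $R$ whose underlying tree is good.

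Make the gropes dyadic. Let $M$ be their exterior, and put $\pi=\pi_1M$. Given a tip $\alpha$, move the root of its branch to the leaf $\alpha$, and write the resulting tree as $R'*R''$. The push-off of a curve carrying a subgrope with tree $R$ lies in $R(\pi)$. Apply \ref{tori} successively along the path from the old root to $\alpha$. This shows that the two standard generators of $\pi_1T_\alpha$ lie in $R'(\pi)$ and $R''(\pi)$.

We claim that there is a homomorphism $\pi\to P$ sending a chosen meridian of $K_0$ to $1$, and a chosen meridian of $K_i$ to $\exp x_i$ for $i>0$. Construct it along the lower central quotients of $P$. At each step we must lift through a central extension, say with kernel $Z$. The obstruction lies in $H^2(M;Z)=\operatorname{Hom}(H_2M,Z)$. Its value on $T_\alpha$ is the commutator of lifts of the two generators. These lifts can be chosen in the images of $R'(P)$ and $R''(P)$, so they commute. The tori generate $H_2M$, and so a lift exists. Since $H_1M$ is free on the meridians, a homomorphism $H_1M\to Z$ corrects the lift to take the prescribed values. This proves the claim.

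A longitude of $K_0$ bounds a parallel copy of its grope, so it maps to $1\in P$. On the other hand, by Lemma~\ref{models}(ii), in the complement of the other components $K_0$ is the commutator of shape $t$ in conjugates of their meridians or their inverses. Its image is thus $\exp(\pm t(x_1,\dots,x_m))$, because $\mathfrak f$ has class $m$. So $t(x_1,\dots,x_m)\in J$. Now take multilinear parts.
\end{proof}

\subsection{Layers}
To add a \emph{layer} to a tree is to attach any number of new leaves, possibly none, at distinct interior points of its edges. Let $\cH^d(u)$ be the set of trees obtained from $u$ by adding $d$ layers in succession. Let $\nu_k(t)$ be the largest number of disjoint limbs of $t$ of rank at least $k$.

\begin{lem}\label{layers}
Let $d\geq0$ and $k\geq1$, and let $t$ have a trivalent vertex.
\begin{enumerate}
\item The set $\cH^d(u)$ consists of the trees obtained by attaching rooted trees of rank less than $d$ along the edges of $u$.
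\item In a tree of $\cH^d(u)$, a limb of rank at least $d$ contains a leaf of $u$. A limb of rank at least $d+1$ contains at least two.
\item If $\nu_k(t)\geq2$, then $t\in\cH^k(u)$ for a tree $u$ with $\nu_k(t)$ leaves. If $\nu_k(t)\leq1$, then $t\in\cH^{k-1}(u)$ for a tree $u$ with three leaves.
\end{enumerate}
\end{lem}

\begin{proof}
A rooted tree has rank at most $d$ exactly when some path from its root to a leaf has all side trees of rank less than $d$. To find the path, always follow a factor of maximal rank. By induction on $d$, this proves (i) together with the statement that $\cH^d(Y^0)$ consists of the rooted trees of rank at most $d$.

For (ii), a limb with no leaf of $u$ lies in one attached tree, so it has rank less than $d$. If a limb has exactly one leaf of $u$, the path to that leaf shows that its rank is at most $d$.

For (iii), suppose first that $\nu_k(t)\geq2$. Choose $\nu_k(t)$ disjoint limbs of rank at least $k$, each minimal under inclusion. Each is then a product of two trees of rank $k-1$. Choose a path as above in each limb, and let $u$ be spanned by the ends of these paths. Side trees inside the limbs have rank less than $k$ by construction. Side trees outside them have rank less than $k$ by the maximality of $\nu_k(t)$.

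If $\nu_k(t)\leq1$, orient every edge away from a side of rank less than $k$, with leaf edges pointing inward. There is a sink, and its three limbs have rank at most $k-1$. Choose a path as above in each of them.
\end{proof}

\subsection{Functionals}
Let $p,q\in I$ be distinct, and let $v\notin I$. Define
\[
\partial_v^{pq}\colon\cT(I\cup\{v\})\longrightarrow\cT(I)
\]
as follows. If $v$ is attached directly to the path from $p$ to $q$, delete it, with a sign given by the cyclic order of $v,p,q$ at the attaching vertex. Otherwise the value is zero. To see that this is well defined, root at $q$. The map is then induced by letting $v$ act on the free Lie algebra on $I\setminus\{q\}$ as the derivation that sends $p$ to $p$ and kills the other generators. Composites of these maps are variants of the pairing between graphs and trees in \cite{Si}.

\begin{lem}\label{functional}
Let $t\in\cH^d(u)$, let $C$ be the leaf set of $u$, and let $\phi_0$ be a functional on $\cT(C)$ with $\phi_0(u)\neq0$. There is a functional $\phi$ with $\phi(t)\neq0$ such that every tree $s$ with $\phi(s)\neq0$ satisfies
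\[
\phi_0(s|C)\neq0\qquad\text{and}\qquad s\in\cH^d(s|C).
\]
Suppose moreover that the cherries of $u$ partition $C$, and that the rest of $t$ is attached only along leaf edges of $u$. Then $\phi$ can be chosen with the following further property. If $\phi(s)\neq0$ and $s|C$ has the same cherries as $u$, the rest of $s$ is attached only along leaf edges of $s|C$.
\end{lem}

\begin{proof}
List the added leaves $v_1,\dots,v_r$ of $t$ layer by layer. For each $v_i$, choose leaves $p_i,q_i$ from $C$ or from earlier layers such that $v_i$ is attached to the path between them. Put
\[
\phi=\phi_0\circ\partial_{v_1}^{p_1q_1}\circ\cdots\circ\partial_{v_r}^{p_rq_r}.
\]
Then $\phi(t)=\pm\phi_0(u)$. If $\phi(s)\neq0$, then $\phi_0(s|C)\neq0$. Moreover, when $s$ is rebuilt in the listed order, each $v_i$ is attached to the subtree spanned by $C$ and the earlier layers. This proves the first assertion.

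For the second, group the leaves of $t$ according to the cherry of $u$ on whose edges they grow. Choose $p_i$ and $q_i$ in the group of $v_i$. By induction, each $v_i$ is then attached in $s$ to one of the two edges of its cherry, or to a tree already growing on them.
\end{proof}

\begin{lem}\label{cherries}
Let $C$ have $2c$ elements, with $c\geq3$. For each partition $\mathcal P$ of $C$ into pairs, let $\cT_{\mathcal P}\subset\cT(C)$ be spanned by the trees whose cherries are these pairs. Then the sum of the subspaces $\cT_{\mathcal P}$ is direct.
\end{lem}

\begin{proof}
Suppose that $\sum y_{\mathcal P}=0$ with $y_{\mathcal P}\in\cT_{\mathcal P}$. An ordering $\sigma=(\sigma_1,\dots,\sigma_{2c})$ determines the partition $\mathcal P=\{\sigma_1\sigma_2,\sigma_3\sigma_4,\dots\}$. Let $f(\sigma)$ be the coefficient of the cyclic ordering $\sigma$ in this $y_{\mathcal P}$.

By antisymmetry, $f$ changes sign when $\sigma_1$ and $\sigma_2$ are exchanged. A cyclic ordering can occur in $y_{\mathcal P}$ only if every pair of $\mathcal P$ is adjacent in it, and just two partitions have this property. So $f$ also changes sign when $\sigma$ is rotated by one place. These two permutations are odd and generate the symmetric group. Thus $f$ is a constant multiple of the sign.

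Now fix the order within each pair of $\mathcal P$, and sum $f$ over all permutations of the pairs. Since $c\geq3$, every tree in $\cT_{\mathcal P}$ has a trivalent vertex adjacent to no leaf. Reversing the planar order at that vertex cancels the terms of the tree in pairs, so the sum is zero. But all permutations of the pairs are even. Hence $f=0$, and every $y_{\mathcal P}$ vanishes.
\end{proof}

\subsection{Completion of the proof}
Suppose that $t$ is not good. By Proposition~\ref{linear}, it suffices to find a functional that is nonzero on $t$ and zero on all good trees. If $k=0$, there are no good trees with the same number of leaves as $t$. So assume $k\geq1$. Necessarily $\nu_k(t)\leq c$.

Suppose first that $\nu_k(t)<c$. Take $u$ from Lemma~\ref{layers}(iii), and apply Lemma~\ref{functional} with any $\phi_0$ that is nonzero on $u$. By Lemma~\ref{layers}(ii), every tree $s$ with $\phi(s)\neq0$ has $\nu_k(s)\leq\max\{1,\nu_k(t)\}<c$. Such an $s$ is not good. This case works for all $c\geq2$ and $k\geq1$.

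Now suppose that $\nu_k(t)=c$. Choose $c$ disjoint minimal limbs of rank $k$. They contain every leaf of $t$, and each is a product of two trees of rank $k-1$. Hence $t\in\cH^{k-1}(u)$, where $u$ has a set $C$ of $2c$ leaves forming $c$ cherries, and all attachments are on leaf edges of $u$.

Assume $c\geq3$. By Lemma~\ref{cherries}, choose $\phi_0$ nonzero on $u$ and zero on $\cT_{\mathcal P}$ for every other partition $\mathcal P$. Take $\phi$ as in the second part of Lemma~\ref{functional}. Suppose that $s$ is good and $\phi(s)\neq0$. By Lemma~\ref{layers}(ii), each of the $c$ limbs of $s$ contains at least two elements of $C$. It thus contains exactly two, and they form a cherry of $s|C$. By the choice of $\phi_0$, these are the cherries of $u$. All attachments are then on leaf edges of $s|C$, so the $c$ limbs contain every leaf of $s$. This contradicts goodness.

Finally, assume $c=2$. If $k=1$, then $t$ has four leaves, whereas a good tree has at least five. If $k=2$, let the cherries of $u$ be $12$ and $34$, and let $\phi_0$ be the coefficient of the cyclic ordering $(1234)$. Compose $\phi_0$ with $\partial_v^{12}+\partial_v^{34}$ for each added leaf $v$. The result $\phi$ is nonzero on $t$, since each added leaf is attached to exactly one of the two paths.

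If $\phi(s)\neq0$, then $s\in\cH^1(s|C)$, and the cherries of $s|C$ are either $12,34$ or $23,41$. In the first case neither path uses the middle edge. In the second case they traverse it in opposite directions, and their contributions cancel. Thus no leaf of $s$ is attached to the middle edge, and as before $s$ is not good. \qed

\section{Proof of Theorem~\ref{knot} and Corollary~\ref{height}}\label{knotproof}

The aim is to replace a limb $Y^k$ by $Y^0*Y^k$. We first show how dual surfaces turn a condition on the derived series into embedded gropes. We then arrange that condition by knotting the bottom stage.

A connected surface mapped to a 4--manifold $M$ has \emph{depth} $d$ if its fundamental group maps into $(\pi_1M)^{(d)}$.

\subsection{Embedding the upper stages}
The following is an uncapped relative of grope height raising \cite[2.7]{FQ}.

\begin{lem}\label{extend}
Let $S_i\subset M$ be disjoint properly embedded connected surfaces, each with one boundary circle. Suppose that for each $i$ there is a closed connected embedded surface $U_i\subset\partial M$ of depth $d$ that meets $\bigcup_j\partial S_j$ transversely in a single point, lying on $\partial S_i$. Suppose that each curve $\alpha$ of a symplectic basis for the $S_i$ lies in $(\pi_1M)^{(n_\alpha)}$, where $0\leq n_\alpha\leq d+1$.

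Then the $S_i$ are the bottom stages of gropes in which each $\alpha$ carries a subgrope of shape $\{Y^{n_\alpha}\}$.
\end{lem}

The $U_i$ need not be disjoint from one another.

\begin{proof}
We induct on $\max n_\alpha$, the value zero being trivial. Let $M'$ be the exterior of the $S_i$, put $G=\pi_1M'$, and let $K$ be the kernel of the surjection $G\to\pi_1M$. It is normally generated by meridians $\mu_i$ of the $S_i$, and $\mu_i$ bounds the punctured surface $U_i^\circ\subset\partial M'$. Therefore
\[
K\subset[G^{(d)}K,G^{(d)}K].
\]
If $K\subset G^{(j)}$ with $j\leq d$, this gives $K\subset G^{(j+1)}$. So $K\subset G^{(d+1)}$. Consequently $U_i^\circ$ has depth $d$ in $M'$, and every push-off of $\alpha$ lies in $G^{(n_\alpha)}$.

Trivialize the normal circle bundles as $S_i\times S^1$. Push the two curves of each dual pair to the sections at $1$ and $-1$. Frame the push-off of $\alpha$ by the torus $\alpha\times S^1$. This agrees with its framing by the section. When $n_\alpha\geq1$, the push-off bounds a singular surface $E_\alpha$ of depth $n_\alpha-1$ in $M'$. Let $e(E_\alpha)$ be its homological self-intersection number relative to the framing.

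We can make $e(E_\alpha)$ even. If it is odd, change the trivialization by a map $S_i\to S^1$ of degree one on $\alpha$ and degree zero on the other basis curves. The new push-off has class $\alpha+\mu_i$ on the torus. Enlarge $E_\alpha$ by a singular pair of pants in the torus and a copy of $U_i^\circ$. Its depth is preserved, since $n_\alpha-1\leq d$.

To check the parity, choose a spin structure on $\partial M'$, and let $q$ be the induced quadratic form on the torus. For a surface $E$ bounded by an embedded curve in the torus, $e(E)+q(\partial E)$ modulo 2 is the value of the relative class $w_2$ on $[E]\in H_2(M',\partial M';\Z/2)$. The enlargement does not change $[E_\alpha]$. The same formula applied to $U_i^\circ$ gives $q(\mu_i)=0$. Hence $q(\alpha+\mu_i)=q(\alpha)+1$, and the parity of $e(E_\alpha)$ has changed. The other push-offs change only by framed isotopies.

Next we construct new duals. Choose a proper arc $a\subset S_i$ that meets $\alpha$ once and misses the other basis curves. Cap the annulus $a\times S^1$ with two parallel copies of $U_i^\circ$. This gives a closed embedded surface $U_\alpha\subset\partial M'$ of depth $d$. It meets the push-off of $\alpha$ once and misses the other push-offs.

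Make the $E_\alpha$ generic immersions that are products in a collar of $\partial M'$. By adding cusps, make their relative normal Euler numbers zero. Copies of the $U_\alpha$ at distinct levels of the collar are disjoint and have trivial normal bundles. Each copy meets $\bigcup E_\beta$ in one point, on $E_\alpha$. Given a double point with one sheet on $E_\alpha$, tube the other sheet into an unused copy of $U_\alpha$ along an arc in $E_\alpha$. This removes the double point and preserves Euler numbers and depths.

The $E_\alpha$ are now disjoint, embedded and framed. Apply the inductive hypothesis to them in $M'$, using the duals $U_\alpha$ and assigning $n_\alpha-1$ to every basis curve of $E_\alpha$.
\end{proof}

\subsection{Knotting the bottom stage}
The next construction adjoins solutions of certain equations to the group of the exterior. Equations of this kind occur in Levine's algebraic closure \cite{Le}.

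\begin{lem}\label{ribbon}
Let $M$ be the exterior of a single grope in a simply connected 4--manifold, and let $k\in\{1,2\}$. Let $E_i\subset M$ be finitely many surfaces of depth $k-1$, each with one boundary circle. The bottom stage can be tubed to small unknotted spheres, along generic arcs, so that the following holds in the new exterior. Each $E_i$ is homologous rel boundary to a singular surface with a symplectic basis in which one curve of each dual pair lies in the $k$th derived subgroup.
\end{lem}

\begin{proof}
Put $\pi=\pi_1M$. By \ref{tori}, its abelianization is cyclic, generated by a meridian $\mu$ of the bottom stage. Let $F$ be the free fundamental group of a 1--skeleton of $M$, and let $F_k$ be the preimage of $\pi^{(k)}$ in $F$. Homotope $E_i$, apart from a collar of its boundary, into the 1--skeleton. This part has a boundary word $w_i=\prod_j[a_{ij},b_{ij}]$ with $a_{ij},b_{ij}\in F_{k-1}$.

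It suffices to arrange that $w_i\in[F,F_k]$. An expression for $w_i$ as a product of such commutators gives a replacement surface of the required kind. The two surfaces are homologous because a graph has no second homology. For $k=1$ no tubing is needed, since $F/F_1$ is cyclic and so $[F,F]=[F,F_1]$.

Let $k=2$. The group $\cA=\pi^{(1)}/\pi^{(2)}$ is a finitely generated $\Z[z^{\pm1}]$--module, where $z$ acts as conjugation by $\mu$. Since $\pi/\pi^{(1)}$ is cyclic, $\cA=(1-z)\cA$. The determinant trick gives a Laurent polynomial $\delta$ with $\delta(1)=1$ and $\delta\cA=0$. Write
\[
\delta(z^{-1})=1-(1-z)f(z).
\]

For each $b=b_{ij}$, choose $b'\in\cA$ with $b=(1-z)b'$. Introduce a small unknotted sphere with meridian $m$, and put $y=m\mu^{-1}$. Let $w$ be the product of an element of $\pi^{(1)}$ representing $b'$ with the conjugates $\mu^ly^{\pm1}\mu^{-l}$ prescribed by the terms of $f$. Tube the sphere to the bottom stage along an arc that imposes the relation $m=w\mu w^{-1}$. Do this for all $i,j$. The genus and the higher stages are unchanged, and generic arcs miss any given finite collection of surfaces.

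There is a natural homomorphism from $\pi$ to the group $\hat\pi$ of the new exterior. In $\hat\pi$ we have $y=w\mu w^{-1}\mu^{-1}$. So $y$ defines a class in $\hat\cA=\hat\pi^{(1)}/\hat\pi^{(2)}$, and
\[
y=(1-z)(b'+fy),\qquad\text{that is,}\qquad b=\delta(z^{-1})y .
\]
Now define $F$, $F_k$ and the words $w_i$ using the new exterior. The commutator induces a biadditive pairing
\[
\langle\ ,\ \rangle\colon\hat\cA\times\hat\cA\longrightarrow F_2/[F,F_2]
\]
with $\langle za,zb\rangle=\langle a,b\rangle$. For $a=a_{ij}$ and $b=b_{ij}$ we obtain
\[
\langle a,b\rangle=\langle a,\delta(z^{-1})y\rangle=\langle\delta(z)a,y\rangle=0,
\]
because $a$ comes from $\cA$. Hence $w_i\in[F,F_2]$.
\end{proof}

\subsection{Creating the extra leaf}

\begin{proof}[Proof of Theorem~\ref{knot}]
A grope of type $(c,k)$ gives the stated tower by Theorem~\ref{shape}. Conversely, suppose that such a tower is given. Each of its trees contains a tree consisting of $c$ disjoint limbs $Y^k$ and having no other leaves. By Theorem~\ref{shape} and \ref{splitting}, $\gamma$ bounds a dyadic grope whose trees are of this form, each rooted at some leaf.

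In each branch choose one of the $c$ limbs that does not contain the root, and delete the corresponding subgrope. Let $M$ be the exterior of what remains. The bottom stages of the deleted subgropes give disjoint framed surfaces $E_i\subset M$ of depth $k-1$. They are bounded by push-offs of tips $\alpha_i$.

The tori $U_i=T_{\alpha_i}\subset\partial M$ are dual to these push-offs, and they have depth $k-1$. For $k=1$ there is nothing to check. For $k=2$, the vertex at which the deleted limb was attached is adjacent to no leaf. So $\alpha_i$ lies on a higher stage, and its dual curve bounds another stage. By \ref{tori}, both generators of $\pi_1U_i$ are null-homologous in $M$.

Apply Lemma~\ref{ribbon}, keeping the $E_i$ and $U_i$ fixed. Call the new exterior $M$ again, and call the new singular surfaces $E_i'$. They are homologous rel boundary to the $E_i$. Hence their mutual intersection numbers and their self-intersection numbers relative to the framings all vanish. After adding cusps, they are generic immersions with relative normal Euler number zero whose double points occur in pairs of opposite sign.

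Remove each pair by tubing one surface along an arc in the other; the two surfaces may coincide. Each tube adds a dual pair, one curve of which is null-homotopic in $M$. We obtain disjoint framed embedded surfaces $S_i$ in which one curve of every dual pair lies in $(\pi_1M)^{(k)}$.

Apply Lemma~\ref{extend} with $d=k-1$, assigning $k$ to these curves and $0$ to their duals. It gives gropes of shape $\{Y^0*Y^k\}$, which we attach to the $\alpha_i$. Every branch of the resulting grope has a tree with $c$ disjoint limbs $Y^k$ and one further leaf. Its tips are null-homotopic, since the ambient manifold is simply connected. Use Theorem~\ref{shape} to convert it to a Whitney tower and back, with the further leaves as roots. The result has type $(c,k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{height}]
In a tower of height $k+1$, every unpaired intersection is between two Whitney disks with tree $Y^k$. In a tower of height $k+1.5$, one of the two disks has tree $Y^{k+1}$, and the other has tree $Y^k$ or $Y^{k+1}$ (see \cite[Section 6]{S}). The intersection trees therefore have two disjoint limbs of rank $k$ in the first case, and at least three in the second. Apply Theorem~\ref{knot} with $c\in\{2,3\}$ and $k\in\{1,2\}$. The reverse implication is \cite[Corollary 2]{S}.
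\end{proof}

\end{document}
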